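\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\Z{\mathbb{Z}}\def\LL{\mathbb{L}}
\def\0{\mathbf{0}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Err}{Err}\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Approximate Bigeodesics]{Sharp Bounds for Approximate Bigeodesics in Exponential Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Hoffman and Sly proved that exponential last passage percolation on $\Z^2$ has no bigeodesics other than the horizontal and vertical lines. We determine how close any other bi-infinite path can come to being one. Let $D(n)$ be the amount by which the part of the path between times $-n$ and $n$ falls short of the optimal weight. Almost surely, the infimum of $\limsup D(n)/n^{1/3}$ over all such paths is a positive finite constant. Along subsequences the defect can be much smaller: the critical order is $n^{1/6}$, and we find the exact integral test. As a consequence, the absence of bigeodesics survives every perturbation of the weights, even an adversarial one, of size at most $c|p|^{-2/3}$ at the vertex $p$, and this rate of decay is optimal.
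\end{abstract}
\maketitle

\section{Introduction}

Attach independent $\Exp(1)$ weights $\xi_p$ to the vertices of $\Z^2$. All paths take steps $e_1=(1,0)$ and $e_2=(0,1)$. The weight $\ell(\pi)$ of a finite path is the sum of the weights of its vertices, the last one excluded. For $p\le q$ in the coordinatewise order, $T(p,q)$ is the largest weight of a path from $p$ to $q$. The \textbf{defect} of such a path is
$$D(\pi):=T(p,q)-\ell(\pi).$$
Geodesics are the paths with zero defect, and passing to a subpath cannot increase the defect.

Write $t(p)=p_1+p_2$ and $\LL_n=\{p:t(p)=n\}$. Let $\pi_n$ be the vertex of $\pi$ on $\LL_n$, and $\pi[m,n]$ the part of $\pi$ between $\LL_m$ and $\LL_n$. For a bi-infinite path $\gamma$ set
$$D_\gamma(n):=D(\gamma[-n,n]).$$
Thus $\gamma$ is a bigeodesic exactly when $D_\gamma\equiv0$. Horizontal and vertical lines have this property and are called trivial. Basu, Hoffman and Sly \cite[Theorem 1]{BHS} proved that almost surely no other path has it. We find the optimal quantitative forms of their theorem. In both of the following results the path may depend on the weights, and its direction is unrestricted.

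\begin{maintheorem}\label{t:sup}
There is a deterministic $\kappa\in(0,\infty)$ such that almost surely
$$\inf_{\gamma}\ \limsup_{n\to\infty}\frac{D_\gamma(n)}{n^{1/3}}=\kappa,$$
where the infimum is over all non-trivial bi-infinite paths.
\end{maintheorem}

\begin{maintheorem}\label{t:inf}
Let $f:\mathbb N\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] If $\sum_n f(n)^2n^{-4/3}<\infty$, then almost surely $D_\gamma(n)/f(n)\to\infty$ for every non-trivial bi-infinite path $\gamma$.
\item[(ii)] If $\sum_n f(n)^2n^{-4/3}=\infty$, then almost surely $\liminf_n D_\gamma(n)/f(n)=0$ for some non-trivial bi-infinite path $\gamma$.
\end{enumerate}
\end{maintheorem}

For example, every non-trivial path eventually has $D_\gamma(n)\ge n^{1/6}(\log n)^{-a}$ if and only if $a>1/2$. Theorem \ref{t:sup} and its proof also show how stable the absence of bigeodesics is. Below, $|p|$ is the $\ell^1$ norm.

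\begin{corollary}\label{c:stable}
Almost surely, no field $\xi'\in\mathbb R^{\Z^2}$ satisfying
$$\limsup_{|p|\to\infty}|p|^{2/3}|\xi'_p-\xi_p|<\kappa/12$$
has a non-trivial bigeodesic, while some field for which this upper limit is finite does have one.
\end{corollary}

We do not identify the value of $\kappa$, and our proofs use the exponential distribution.

\subsection{Background}
The bigeodesic problem originates in first passage percolation. The proof in \cite{BHS} for the exponential model rests on coalescence of geodesics. It shows that the probability that some geodesic across a box of size $n$, with slope in a fixed compact subset of $(0,\infty)$, visits the origin is $O(n^{-1/3})$ along a sequence of $n$. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS20} gave a second proof using stationary models. Nonexistence has since been proved for geometric weights \cite{GJR}, the inverse-gamma polymer \cite{BS}, the directed landscape \cite{Bha23}, and, under unproven hypotheses, first passage percolation \cite{Ale}. A recent preprint \cite{OAI} announces it for planar first passage percolation with continuous weights under a moment condition.

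These results concern exact bigeodesics. In our model they imply that $D_\gamma(n)\to\infty$, because a bounded defect can be removed by raising three weights. Removing a defect $x$ in this way costs a factor exponentially small in $x$, so this does not lead to polynomial bounds. Near-optimal paths between fixed endpoints have been studied, for instance in \cite{GH}. A different sense in which bigeodesics almost exist, involving dynamical resampling, is investigated by Bhatia \cite{Bha25,Bha26}. We know of no earlier polynomial lower bound on the defect valid for all non-trivial bi-infinite paths.

\subsection{An outline of the argument}
A path \textbf{turns} at $p$ if it contains both a horizontal and a vertical edge at $p$. Every non-trivial path turns somewhere. Let $D^*_n$ be the least defect of a path from $\LL_{-n}$ to $\LL_n$ that turns at the origin $\0$. Our basic finite volume result is the following.

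\begin{maintheorem}\label{t:finite}
There are $C,c>0$ such that for all $n\ge1$ and $x\ge0$,
$$c\min\{1,(1+x)^2n^{-1/3}\}\le \P(D_n^*\le x)\le C(1+x)^2n^{-1/3}.$$
\end{maintheorem}

At $x=0$ the exponent is that of \cite{BHS}; see also \cite{BBDH} for related estimates on semi-infinite geodesics. To see where the general bound comes from, note that about $n^{1/3}$ directions can be distinguished at scale $n$. In each of them a defect at most $x$ forces a two-sided random walk to stay below $x$ for $n^{2/3}$ steps, which has probability of order $(1+x)^2n^{-2/3}$. The comparison with random walks is due to \cite{BBS20}. It fails with a small probability, and simply adding that probability would spoil the bound. We avoid the loss by averaging over translations, as in \cite{BHS}, and proving uniform integrability for the number of near-maxima.

Theorem \ref{t:sup} follows from two propositions.

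\begin{proposition}\label{p:lower}
There is $c>0$ such that almost surely $\limsup_n n^{-1/3}D_\gamma(n)\ge c$ for every non-trivial $\gamma$.
\end{proposition}

\begin{proposition}\label{p:slow}
Almost surely there is a non-trivial $\gamma$ through $\0$ such that $D_\gamma(n)=O(n^{1/3})$ and both $\gamma[-n,0]$ and $\gamma[0,n]$ are geodesics for all $n$.
\end{proposition}

Indeed, the infimum in Theorem \ref{t:sup} is invariant under the ergodic shift by $(1,-1)$, so it is almost surely constant. (Events asserting the existence of a path are analytic, hence measurable after completion.)

Theorem \ref{t:finite} says nothing when $x\gg n^{1/6}$, so Proposition \ref{p:lower} must use many scales. We show that a small defect forces an unlikely event to occur in most of a sequence of disjoint regions, and that the total cost beats the number of directions. The estimates are made in units adapted to the direction, so that $c$ does not degenerate near the axes. For Proposition \ref{p:slow} we find a random direction along which the environment is regular at every scale. This is modelled on Kahane's construction of slow points of Brownian motion \cite{Kah}.

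\begin{proof}[Proof of Corollary \ref{c:stable}]
Suppose the upper limit is less than $a<\kappa/12$ and $\gamma$ is a bigeodesic for $\xi'$. Its defect for $\xi$ satisfies
$$D_\gamma(n)\le2\sum_{|k|\le n}\sup_{\LL_k}|\xi'-\xi|\le(12a+o(1))n^{1/3},$$
so $\gamma$ is trivial by Theorem \ref{t:sup}.

Conversely, take $\gamma$ from Proposition \ref{p:slow}, with $D_\gamma(n)\le Mn^{1/3}$ for all $n$, and add $M(1+|k|)^{-2/3}$ to the weight of each $\gamma_k$. A detour that leaves $\gamma$ at time $i$ and first returns at time $j$ can gain $\xi$-weight only if $i<0<j$. It then gains at most $Mm^{1/3}$, where $m=\max(|i|,j)$, and it misses added weight at least $M\sum_{k=1}^mk^{-2/3}\ge Mm^{1/3}$. So $\gamma$ is a bigeodesic for the new weights.
\end{proof}

\subsection*{Organization of the paper}
Section \ref{s:inputs} collects the inputs. Section \ref{s:rare} proves the upper bound in Theorem \ref{t:finite} and Theorem \ref{t:inf}(i). Propositions \ref{p:lower} and \ref{p:slow} are proved in Sections \ref{s:multi} and \ref{s:slow}. Section \ref{s:exist} completes the proofs of Theorems \ref{t:inf} and \ref{t:finite}. The letters $C,c$ denote positive absolute constants that may change from line to line. Dependence on a parameter is displayed, as in $C(\nu)$.

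\section{Integrable inputs and some consequences}\label{s:inputs}

\subsection{The shape function and one point estimates}
Put $y(p)=p_1-p_2$, and call $\theta(p)=y(p)/t(p)$ the direction of $p$. On the first quadrant let
$$g(m,n)=(\sqrt m+\sqrt n)^2,\qquad \zeta(m,n)=\frac{\sqrt m}{\sqrt m+\sqrt n}.$$
Then $\nabla g=(1/\zeta,1/(1-\zeta))$. The two parametrizations of directions are related by
\begin{equation}\label{e:zeta}
\tfrac14\sqrt{1-\theta^2}\le\zeta(1-\zeta)\le\tfrac12\sqrt{1-\theta^2},\qquad 0<\frac{d\zeta}{d\theta}\le \frac{C}{\sqrt{1-\theta^2}}.
\end{equation}
Also $g=t\varphi(\theta)$, where $\varphi(\theta)=1+\sqrt{1-\theta^2}$ and $\varphi''=-(1-\theta^2)^{-3/2}\le-1$.

Let $p\le u\le q$, $H=t(q-p)$, $\theta'=\theta(q-p)\in(-1,1)$ and $e=y(u-p)-\theta't(u-p)$. Then
\begin{equation}\label{e:curv}
g(q-p)-g(u-p)-g(q-u)\ge \frac{e^2}{16H(1-\theta'^2)^{3/2}}.
\end{equation}
To see this, subtract from $\varphi$ its tangent at $\theta'$ and keep only the contribution of the longer of the two pieces. Its direction $\theta''$ satisfies $1\pm\theta''\le2(1\pm\theta')$, so $|\varphi''|\ge\frac18(1-\theta'^2)^{-3/2}$ between $\theta'$ and $\theta''$. Taylor's formula gives \eqref{e:curv}.

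\begin{theorem}[{\cite[Theorem 2]{LR}; see \cite[Section 2.1]{BHS}}]\label{t:LR}
For $0\le m\le n$, $n\ge1$ and $r>0$,
$$\P\big(|T(\0,(m,n))-g(m,n)|\ge r\,n^{1/2}(m+1)^{-1/6}\big)\le Ce^{-cr}.$$
\end{theorem}

\begin{theorem}[{\cite[Proposition C.9]{BGZ}}]\label{t:TF}
Let $h=t(q-p)>0$ be even and $|\theta(q-p)|\le3/4$. The geodesic from $p$ to $q$ reaches distance $rh^{2/3}$ from the segment $[p,q]$ with probability at most $Ce^{-cr^3}$.
\end{theorem}

\subsection{Busemann functions}
Let $G(p,q)=T(p,q)+\xi_q$. Exponential distributions are indexed by their rates.

\begin{theorem}[{\cite[Sections 2, 3 and Appendix B]{FS}}]\label{t:bus}
Fix $z\in(0,1)$. Almost surely the limits $B^z(p,q)=\lim\,(G(u,q)-G(u,p))$ exist as $u\to\infty$ in the third quadrant with $\zeta(-u)\to z$.
\begin{enumerate}
\item[(a)] We have $B^z(p-e_1,p)\sim\Exp(z)$ and $B^z(p-e_2,p)\sim\Exp(1-z)$, and the smaller of the two equals $\xi_p$. The increments along any down-right path are independent.
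\item[(b)] Write $B^z_k=B^z((0,k-1),(0,k))$ and $B^0_k=\xi_{(0,k)}$. Let $0\le a<b<1$. On an extension of the probability space there is a stationary sequence $(B_k^a,B_k^b,A_k,R_k,Q_k)_{k\in\Z}$ with
\begin{equation}\label{e:queue}
B^b_k=B^a_k+(A_k-Q_{k-1})^+,\quad Q_k=B^a_k+(Q_{k-1}-A_k)^+,\quad R_k=\min(A_k,Q_{k-1}).
\end{equation}
The variables $Q_0$, $(B^a_k,A_k)_{k\ge1}$ and $(B^b_k,R_k)_{k\le0}$ are all independent, with $Q_0\sim\Exp(b-a)$, $A_k\sim\Exp(1-b)$ and $R_k\sim\Exp(1-a)$.
\end{enumerate}
\end{theorem}

Part (b) says that $B^a$ and $B^b$ are the service and interdeparture times of a stationary M/M/1 queue. In particular $B^a_k\le B^b_k$.

The next lemma combines the usual path crossing argument with the exit point argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. We include the proof because we need uniformity up to the axes. Write $p\lhd q$ if $p_1\le q_1$ and $p_2\ge q_2$.

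\begin{lemma}\label{l:compare}
Let $u_0\le q_0$, $\zeta=\zeta(q_0-u_0+(1,1))$ and $z\in(0,1)$. Outside an event of probability at most
$$\exp\Big(-\frac{t(q_0-u_0)\,|z-\zeta|^3}{16\max(z,\zeta)}\Big),$$
the following holds for all $q\lhd q'$ and $u\le q,q'$.
\begin{enumerate}
\item[(i)] If $z<\zeta$, $u\lhd u_0$ and $q_0\lhd q$, then $G(u,q)-G(u,q')\ge B^z(q',q)$.
\item[(ii)] If $z>\zeta$, $u_0\lhd u$ and $q'\lhd q_0$, then $G(u,q)-G(u,q')\le B^z(q',q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each vertex walk down and left, always along the edge with the smaller $B^z$-increment. Two such walks merge if they meet. By Theorem \ref{t:bus}(a), $G(p,q)\le\xi_p+B^z(p,q)$, with equality if $p$ is on the walk from $q$.

Suppose the walk from $q_0$ leaves $u_0+\Z_{\ge0}^2$ through the bottom side. In the setting of (i), the walk from $q$ then leaves $u+\Z^2_{\ge0}$ through the bottom side. It therefore meets the geodesic from $u$ to $q'$ at some $p$, and
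$$G(u,q)-G(u,q')\ge G(p,q)-G(p,q')\ge B^z(q',q).$$
Symmetrically, the inequality in (ii) holds if the walk from $q_0$ leaves through the left side.

Let $o=u_0-(1,1)$ and $(m,n)=q_0-o$. Let $G^{z_1,z_2}$ be the passage time from $o$ to $q_0$ when $o$ has weight $0$ and the horizontal and vertical axes through $o$ carry independent $\Exp(z_1)$ and $\Exp(1-z_2)$ weights. Couple these models by scaling. By Theorem \ref{t:bus}(a), $B^z(o,\cdot)$ is a copy of the model with $z_1=z_2=z$, and the walk from $q_0$ traces its geodesic backwards until it reaches an axis. Rains' identity \cite[Section 2]{EJS} states that
$$\E e^{(z_1-z_2)G^{z_1,z_2}}=\exp\int_{z_2}^{z_1}M(s)\,ds,\qquad M(s)=\frac ms+\frac n{1-s}.$$
Let $z>\zeta$ and $\bar z=(z+\zeta)/2$. If the geodesic of $G^{z,z}$ starts horizontally, then $G^{\bar z,z}=G^{\bar z,\zeta}$ by monotonicity. By the Cauchy--Schwarz inequality this has probability at most
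$$\E e^{\frac{z-\zeta}4(G^{\bar z,\zeta}-G^{\bar z,z})}\le\exp\Big(\frac12\int_\zeta^{\bar z}M-\frac12\int_{\bar z}^zM\Big).$$
Now
$$M'(s)=\Big(\frac{\sqrt m}s+\frac{\sqrt n}{1-s}\Big)\frac{(\sqrt m+\sqrt n)(s-\zeta)}{s(1-s)}$$
has the sign of $s-\zeta$ and modulus at least $(m+n)|s-\zeta|/s$. Integrating twice gives the stated bound. For $z<\zeta$, exchange the roles of the two axes and use the same estimate on $M'$.
\end{proof}

\subsection{Passage times between segments}
We need a version of \cite[Theorem 4.2]{BGZ} whose constants do not depend on the direction.

\begin{lemma}\label{l:box}
Let $0<\nu\le1$, $p_0\le q_0$ and $h=t(q_0-p_0)\ge1$. Let $I$ be the set of $p\in\LL_{t(p_0)}$ with $|y(p-p_0)|\le(\nu h)^{2/3}$, and define $J$ likewise from $q_0$. Then
$$\P\Big(\max_{p\in I,\,q\in J,\,p\le q}|T(p,q)-g(q-p)|>r\nu^{-1/6}h^{1/3}\Big)\le Ce^{-cr^{1/3}}$$
if either {\rm(i)} $r\ge h^{1/4}$, or {\rm(ii)} $\nu/8\le1-\theta(q_0-p_0)^2\le2\nu$ and $h\ge h_0(\nu)$.
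\end{lemma}

\begin{proof}
In case (i), Theorem \ref{t:LR} and a union bound give $Ch^{4/3}\exp(-crh^{-1/6})$, which suffices.

In case (ii) we may assume that $C\le r\le h^{1/4}$ and $z_0:=\zeta(q_0-p_0)\le1/2$. Put $\delta=\nu^{1/6}h^{-1/3}$. By \eqref{e:zeta}, $z_0$ is of order $\sqrt\nu$, and $|\zeta(q-p)-z_0|\le C\delta$ on $I\times J$. Also $r\delta\le z_0/2$ for large $h$. By Lemma \ref{l:compare}, except with probability $2e^{-cr^3}$, each difference $G(p,q)-G(p,q_0)$ lies between the two values $B^{z_0\pm r\delta}(q_0,q)$.

As functions of $q$, these are two-sided random walks with at most $\nu\delta^{-2}$ steps. The steps are differences of exponentials with means $O(\nu^{-1/2})$, and the mean step differs from the corresponding increment of $g(\cdot-p)$ by $O(r\delta/\nu)$. The exponential maximal inequality therefore gives, except with probability $Ce^{-cr}$,
$$|G(p,q)-G(p,q_0)-g(q-p)+g(q_0-p)|\le Cr/\delta\quad\text{on }I\times J.$$
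The difference $G(p,q_0)-G(p_0,q_0)$ is treated in the same way after a point reflection. Theorem \ref{t:LR} handles $G(p_0,q_0)$, and $\P(\max_J\xi>r/\delta)\le Ce^{-cr}$. Replacing $r$ by $r/C$ finishes the proof.
\end{proof}

\section{Rarity of near-geodesics turning at the origin}\label{s:rare}

We first bound the contribution of one window of directions.

\begin{proposition}\label{p:one}
Let $z\in[0,1]$, $x\ge0$, $\delta\ge n^{-2/5}$ and $n\delta^3\ge\min(z,1-z)$. The probability that there is a path from $\{u\in\LL_{-n}:|\zeta(-u)-z|\le\delta\}$ to $\LL_n$ that turns at $\0$ and has defect at most $x$ is at most $C(1+x)^2\delta^2$.
\end{proposition}

Taking $\delta=n^{-1/3}$ and summing over $O(n^{1/3})$ values of $z$ proves the upper bound in Theorem \ref{t:finite}.

\begin{proof}[Proof of Theorem \ref{t:inf}(i)]
The hypothesis is equivalent to $\sum_jf(2^j)^22^{-j/3}<\infty$. By the upper bound in Theorem \ref{t:finite} and the Borel--Cantelli lemma, $D^*_{2^j}/f(2^{j+2})\to\infty$ almost surely. The same holds with $\0$ replaced by any vertex $p$. If $\gamma$ turns at $p$, $j$ is large and $2^{j+1}\le n\le2^{j+2}$, then $D_\gamma(n)$ is at least the translate of $D^*_{2^j}$ to $p$, while $f(n)\le f(2^{j+2})$.
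\end{proof}

To prove Proposition \ref{p:one}, consider
$$F(k)=G(u,(0,k))+G((1,k),v).$$
If a path from $u$ to $v$ with defect at most $x$ uses the edge from $(0,k)$ to $(1,k)$, then $F(k)\ge\max F-x$. We have $F(k)-F(k-1)=J^u_k-\tilde J^v_k$, where
$$J^u_k=G(u,(0,k))-G(u,(0,k-1)),\qquad \tilde J^v_k=G((1,k-1),v)-G((1,k),v).$$
The reflection $p\mapsto e_1-p$ exchanges these two kinds of increments. Let $\tilde B^z_k,\tilde A_k,\tilde R_k,\tilde Q_k$ be the variables $B^z_{1-k},A_{1-k},R_{1-k},Q_{-k}$ of the reflected environment. The two systems come from disjoint half-planes, and we take them independent.

Let $0<\lambda\le1/2$, $K=\lfloor\lambda^{-2}\rfloor$, and $0\le a<b\le9/10$ with $b-a\le2\lambda$. Let $\cH_k$ be the event that
$$\sum_{k<i\le k+l}(B_i^a-\tilde B_i^b)\le x\quad\text{and}\quad\sum_{k-l<i\le k}(\tilde B^a_i-B^b_i)\le x\qquad\text{for all }l\le K.$$
This event occurs whenever $F(k)\ge\max F-x$ and
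\begin{equation}\label{e:sandwich}
B^a_i\le J^u_i\le B^b_i,\qquad \tilde B^a_i\le\tilde J^v_i\le\tilde B^b_i\qquad\text{for }|i-k|\le K.
\end{equation}
By Theorem \ref{t:bus}(b), the eight i.i.d.\ sequences
$$B^a_{k+i},\ A_{k+i},\ \tilde B^b_{k+i},\ \tilde R_{k+i},\ B^b_{k+1-i},\ R_{k+1-i},\ \tilde B^a_{k+1-i},\ \tilde A_{k+1-i}\qquad(i\ge1)$$
are independent of one another and of $(Q_k,\tilde Q_k)$. Let $\Xi_k(d)$ be the largest modulus of a centred partial sum, of length at most $d$, of any of them.

\begin{lemma}\label{l:walk}
Let $1\le d\le K/2$.
\begin{enumerate}
\item[(i)] $\E[\Xi_k(d)+\sqrt d;\cH_k]\le C(1+x)^2\lambda^2\sqrt d$.
\item[(ii)] For every event $\cE$ and every set $I$ of $d$ consecutive integers,
$$\frac1d\sum_{k\in I}\P(\cH_k\cap\cE)\le C(1+x)^2\Big(\lambda^3\sqrt d+\frac{\sqrt{\P(\cE)}}d\Big).$$
\end{enumerate}
\end{lemma}

We use the lemma first and prove it afterwards.

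\begin{proof}[Proof of Proposition \ref{p:one}]
We may assume that $z\le1/2$, that $x\le1/\delta$, and that $\delta$ is small, so that $n$ is large. A turning path has a horizontal edge at $\0$. Translate it by $e_1$ if necessary, shorten it by one step, and replace $(n,\delta)$ by $(n-1,2\delta)$. It then suffices to bound the probability of the following event $\cA_0$: some path with defect at most $x$ runs from a point $u\in\LL_{-n}$ with $|\zeta(-u)-z|\le\delta$, through the edge $(\0,e_1)$, to a point $v\in\LL_{n+1}$. Let $\cA_k$ be the translate of $\cA_0$ by $ke_2$, and put $K_0=\lfloor\delta^{-2}\rfloor\le n^{4/5}$.

Let $r$ be an integer between a large constant $r_0$ and $r_1=\lfloor\delta^{-1/5}\rfloor$, and put $\lambda=r\delta$. Fix $z'$ with $|z'-z|\le\lambda$. Except with probability $2e^{-cr^2}$, for all $u\in\LL_{-n}$ with $u\le\0$, all $0\le k<K_0$ and all $|i|\le3K_0$,
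\begin{equation}\label{e:comp}
\zeta(-u)\ge z'\ \Rightarrow\ J_i^{u+ke_2}\ge B_i^{(z'-\lambda/8)^+},\qquad
\zeta(-u)\le z'\ \Rightarrow\ J_i^{u+ke_2}\le B_i^{z'+\lambda/8},
\end{equation}
whenever the increment is defined. Indeed, $J_i\ge B_i^0$ always holds. In the other cases apply Lemma \ref{l:compare} with $q_0=(0,\pm4K_0)$, and with $u_0$ the extreme admissible $u$, raised by $K_0$ for the second implication. The resulting $\zeta$ differs from $z'$ by $O(n^{-1/2}+(z+\lambda)K_0/n)=O(\delta)$. The exponent in that lemma is therefore at least $cn\lambda^3/(z+\lambda)\ge cr^2$, because $n\delta^3\ge\max(z,\delta)$. The same statement holds for $\tilde J$ and $\tilde B$, with $\zeta(v-e_1)$ in place of $\zeta(-u)$.

Let $\cG_r$ be the event that \eqref{e:comp} and its reflection hold for $z'=z\pm\lambda/8$ and $z'=z\pm5\lambda/8$, and that for all $0\le k<K_0$,
\begin{equation}\label{e:drift}
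\sum_{k-K_0<i\le k}\big(\tilde B_i^{z+\lambda/2}-B_i^{z+\lambda/4}\big)>\frac1\delta,\qquad
\sum_{k<i\le k+K_0}\big(B_i^{z-\lambda/4}-\tilde B_i^{z-\lambda/2}\big)>\frac1\delta.
\end{equation}
The second condition is omitted if $z<5\lambda/8$. Both sums have mean at least $r/(8\delta)$, so the exponential maximal inequality gives $\P(\cG_r^c)\le Ce^{-cr}$.

Suppose $\cA_k\cap\cG_r$ occurs, with endpoints $u+ke_2$ and $v+ke_2$. If $\zeta(v-e_1)\ge z+5\lambda/8$, then \eqref{e:comp} and \eqref{e:drift} give $F(k-K_0)>F(k)+x$, which is impossible. If $\zeta(v-e_1)\le z-5\lambda/8$, they give $F(k+K_0)>F(k)+x$, which is also impossible. Hence \eqref{e:sandwich} holds with $a=(z-\lambda)^+$ and $b=z+\lambda$, and the corresponding event $\cH_k=\cH_k^r$ occurs.

Set $\cG_{r_0-1}=\emptyset$ and decompose according to the first $r$ for which $\cG_r$ occurs. By translation invariance,
$$\P(\cA_0)\le\P(\cG_{r_1}^c)+\sum_{r=r_0}^{r_1}\frac1{K_0}\sum_{0\le k<K_0}\P(\cH^r_k\cap\cG_{r-1}^c).$$
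Apply Lemma \ref{l:walk}(ii) on blocks of length $d=\lfloor\delta^{-2}r^{-10}\rfloor$. The $r$th term is at most $C(1+x)^2\delta^2(r^{-2}+r^{10}e^{-cr})$, which is summable in $r$. Finally, $\P(\cG_{r_1}^c)\le C\delta^2$.
\end{proof}

\subsection{Proof of Lemma \ref{l:walk}}
Let $S$ be the walk with $S_0=0$ and steps $B^a_i-\tilde B^b_i$. Its drift is $-\mu$, where $0\le\mu\le C\lambda$. Let $\tau=\min\{l\ge1:S_l>x\}$. We need the classical bounds
\begin{equation}\label{e:ballot}
\P(\tau>l)\le C(1+x)/\sqrt l,\qquad \E(\tau\wedge l)\le C(1+x)\sqrt l\qquad(1\le l\le K),
\end{equation}
uniformly in $a$ and $b$. The overshoot at $\tau$ is exponential, so Wald's identity gives $\E[x-S_l;\tau>l]\le x+C+\mu\E(\tau\wedge l)$. By the Harris inequality the left side is at least
$$\P(\tau>l)\,\E(-S_l)^+\ge c\sqrt l\,\P(\tau>l).$$
Summing the resulting tail bounds gives $\E(\tau\wedge l)\le C\sqrt l\,(1+x+\mu\E(\tau\wedge l))$. This proves \eqref{e:ballot} for $l\le c\lambda^{-2}$, and monotonicity of $\P(\tau>l)$ extends it to $l\le K$.

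\smallskip\noindent\emph{Proof of (i).}
Take $k=0$. The two halves of $\cH_0$ are independent copies of $\{\tau>K\}$, so $\P(\cH_0)\le C(1+x)^2\lambda^2$. This takes care of the term $\sqrt d$ and of the four sequences that are independent of $\cH_0$.

For the others, let $Z$ be $\sqrt d$ plus the largest modulus of a centred partial sum of $(B_i^a)_{1\le i\le d}$ or $(\tilde B_i^b)_{1\le i\le d}$. Then $\E Z\le C\sqrt d$ and $|S_d|\le CZ$. Doob's inequality for the martingales stopped at $\tau$, together with \eqref{e:ballot}, gives $\E[Z^2;\tau>d]\le C(1+x)\sqrt d$. By the Markov property at time $d$,
$$\E[Z;\tau>K]\le C\lambda\,\E[Z(1+x+Z);\tau>d]\le C(1+x)\lambda\sqrt d.$$
Multiply by the probability of the other half of $\cH_0$. The remaining two sequences are symmetric.

\smallskip\noindent\emph{Proof of (ii).}
We use the local agreement of nearby Busemann functions, an idea from \cite{BBS21}. The relations \eqref{e:queue} can be read backwards as
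$$Q_{i-1}=R_i+(Q_i-B^b_i)^+,\qquad B^a_i=\min(B^b_i,Q_i).$$
Iterating forwards and backwards from $k$ shows that if $Q_k>2\Xi_k(d)+\mu d+10$, then $B^a_i=B^b_i$ for $k-d<i\le k+d$. The same is true with tildes. The variables $Q_k$ and $\tilde Q_k$ have densities at most $2\lambda$ and are independent of $(\Xi_k(d),\cH_k)$. So the probability that $\cH_k$ occurs and one of the two agreements fails is at most
$$C\lambda\,\E[\Xi_k(d)+\sqrt d;\cH_k]\le C(1+x)^2\lambda^3\sqrt d.$$
If $k\in I$, $\cH_k$ occurs and both agreements hold, then $S_k\ge\max_IS-x$, where $S$ is extended to $\Z$. Let $N$ count the $k\in I$ satisfying this inequality. By the Cauchy--Schwarz inequality it remains to prove $\E N^2\le C(1+x)^4$.

Take $I=\{0,\dots,d-1\}$ and suppose that $k$ and $k+l$ are both counted. The walk read in either direction from either point stays below $x$ within $I$, and $|S_{k+l}-S_k|\le x$. The steps of the reversed walk are stochastically larger than those of $S$, so \eqref{e:ballot} applies to it too. Use \eqref{e:ballot} on $[0,k]$, on $[k+l,d-1]$, and on the outer thirds of $[k,k+l]$. The increment over the middle third has density at most $C/\sqrt l$. The probability that both points are counted is thus at most
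$$\frac{C(1+x)^2}{\sqrt{(k+1)(d-k-l)}}\ \min\Big\{1,\frac{(1+x)^3}{l^{3/2}}\Big\}.$$
Summing over $k$ and then over $l\ge0$ gives $C(1+x)^4$.\qed

\section{Ruling out a small defect at all scales}\label{s:multi}

This section proves Proposition \ref{p:lower}. We state four lemmas, deduce the proposition, and then prove the lemmas. The first one disposes of the axial directions.

\begin{lemma}\label{l:direction}
Almost surely, for every $\gamma$ that turns at $\0$ and has $D_\gamma(n)=O(n^{1/3})$, the directions $\theta(\gamma_{2^j})$ and $\theta(\gamma_{-2^j})$ converge to a common limit in $(-1,1)$.
\end{lemma}

Fix $\nu\in(0,1]$ and $\theta\in\Theta_\nu:=\{\theta:\nu/4\le1-\theta^2\le\nu\}$. We measure transversal position and errors by
$$w(p)=\nu^{-2/3}(y(p)-\theta t(p)),\qquad \Err(p,q)=\nu^{1/6}|T(p,q)-g(q-p)|.$$
The \textbf{roughness} of the slab $[m,m+h]$ is the least $X\ge1$ such that, for all $p\in\LL_m$ and $q\in\LL_{m+h}$ with $p\le q$,
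\begin{equation}\label{e:rough}
\Err(p,q)\le h_0(\nu)+h^{1/3}\Big(X+\Big(\frac{|w(p)|+|w(q)|}{h^{2/3}}\Big)^{1/30}\Big)+\frac{w(q-p)^2}{h^{4/3}}.
\end{equation}
Here $h_0(\nu)$ is a sufficiently large constant. The roughness depends only on the weights with $m\le t<m+h$.

\begin{lemma}\label{l:tail}
The roughness of any slab satisfies $\P(X>r)\le Ce^{-cr^{1/3}}$.
\end{lemma}

Let $X_j=X_j(\theta)$ be the larger roughness of the two slabs $\pm[2^{j-1},2^j]$, or of $\pm[0,1]$ if $j=0$. These variables are independent. Put
$$Y_j=\sum_{i\le j}2^{-(j-i)/3}X_i.$$

\begin{lemma}\label{l:glue}
Let $n=2^j\ge n_0(\nu)$. Let $p\le q$, with $t(p)<t(q)$ both in $\{0,\pm n/2,\pm n\}$. Put $\theta'=\theta(q-p)$ and
$$\cR=n^{1/3}\Big(Y_j+\Big(\frac{|w(p)|+|w(q)|}{n^{2/3}}\Big)^{1/30}\Big)+\frac{w(q-p)^2}{n^{4/3}}.$$
\begin{enumerate}
\item[(i)] $\Err(p,q)\le C\cR$.
\item[(ii)] If $1-\theta'^2\le2\nu$, then on each line $\LL_{\pm2^i}$ that it meets, the geodesic from $p$ to $q$ is within $w$-distance $C\sqrt{n\cR}$ of the segment $[p,q]$.
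\item[(iii)] If $\0\in\{p,q\}$ and $|\theta'-\theta|\le\nu/16$, then {\rm(i)} remains true when the edge used at $\0$ is prescribed.
\end{enumerate}
\end{lemma}

For a path $\pi$ through $\0$ write $s_j^\pm=2^{-2j/3}|w(\pi_{\pm2^j})|$.

\begin{lemma}\label{l:locate}
Let $n=2^j\ge n_0(\nu)$. Let $\pi$ be a path through $\0$ whose time interval is $[0,n]$, $[-n,0]$ or $[-n,n]$. Suppose $D(\pi)\le\nu^{-1/6}n^{1/3}$ and the direction $\theta'$ of its chord satisfies $1-\theta'^2\le2\nu$. Then, respectively,
$$s^+_{j-1}\le0.9s_j^++CY_j,\qquad s^-_{j-1}\le0.9s_j^-+CY_j,\qquad s_j^-\le2s_j^++CY_j.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $k$ be a large absolute constant and $L=2^k$. Fix $\nu$, fix $j_0$ large in terms of $\nu$ and $L$, and let $N=2^J$. Let $\cA_J$ be the event that there is a path $\pi$ from $\LL_{-N}$ to $\LL_N$, turning at $\0$, with $\theta(\pi_N)\in\Theta_\nu$ and
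$$D(\pi[-2^j,2^j])\le L^{-1/3}\nu^{-1/6}2^{j/3},\qquad|\theta(\pi_{\pm2^j})-\theta(\pi_N)|\le\nu/4\qquad(j_0\le j\le J).$$
We will show that $\P(\cA_J)\to0$. This suffices. By Lemma \ref{l:direction}, a path turning at $\0$ with $\limsup n^{-1/3}D_\gamma(n)<L^{-1/3}$ makes $\cA_J$ occur for all large $J$, for some $\nu\in\{1,\frac12,\frac14,\dots\}$ and all large $j_0$. Other turning points are handled by translation.

\smallskip\noindent\emph{Step 1: most scales are regular.}
There is a deterministic set of $C(\nu)N^{1/3}$ values $\theta\in\Theta_\nu$ such that any $\pi$ as above has $s_J^+\le1$ for one of them. Fix such a $\theta$. Iterating Lemma \ref{l:locate} gives $s_j^\pm\le C\sum_{i=j}^J0.9^{i-j}Y_i$ for $j_0\le j\le J$. Put $Z_j=Y_j+s_j^++s_j^-$. By subadditivity of the cube root,
$$\sum_{j=j_0}^JZ_j^{1/3}\le C\sum_{j=0}^JX_j^{1/3}.$$
By Lemma \ref{l:tail} and Chernoff's bound, the right side is at most $CJ$ except with probability $2^{-J}$. In that case at most $CJL^{-1/180}\le J/(20k)$ indices have $Z_j>L^{1/60}$. Call a multiple $j$ of $k$ in $[j_0+k,J]$ \emph{regular} if $Z_j,Z_{j-k}\le L^{1/60}$. For large $J$ there are then at least $4J/(5k)$ regular indices.

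\smallskip\noindent\emph{Step 2: independent unlikely events.}
Put $n=2^j$, $m=n/L$ and $x=\nu^{-1/6}L^{1/30}m^{1/3}$. Let $\cE_j$ be the event that some path from $\{u\in\LL_{-n}:|w(u)|\le L^{1/60}n^{2/3}\}$ to $\LL_n$ turns at $\0$ and has defect at most $C_1x$. The absolute constant $C_1$, independent of $L$, is fixed in Step 3.

Apply Proposition \ref{p:one} with $\delta=\nu^{1/6}n^{-1/3}$, increased by a constant factor if necessary. By \eqref{e:zeta}, $CL^{1/60}$ windows suffice. Hence
$$\P(\cE_j)\le CL^{1/60}(L^{1/30-1/3})^2=CL^{-7/12}.$$
Let $\mathcal F_j$ be generated by the weights with $t\in[-n,-m)\cup[m,n)$, and set $\cE_j^*=\{\P(\cE_j\mid\mathcal F_j)\ge1/2\}$. For multiples $j$ of $k$ these events are independent, and $\P(\cE^*_j)\le2\P(\cE_j)\le L^{-1/2}$.

\smallskip\noindent\emph{Step 3: if $j$ is regular, then $\cE_j^*$ occurs.}
Resample the weights with $-m\le t<m$, and mark the new quantities by primes. With probability at least $1/2$ we have $Y'_{j-k}\le L^{1/60}$, and hence $Y_j'\le2L^{1/60}$. We check that $\cE_j$ then holds for the new weights.

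Let $u=\pi_{-n}$ and $v=\pi_n$. By Lemma \ref{l:glue}(ii), the new geodesic from $u$ to $v$ crosses $\LL_{-m}$ and $\LL_m$ at points with $|w|\le CL^{1/60}n^{2/3}\le Lm^{2/3}$. Apply Lemma \ref{l:glue}(i) at scale $m$ to these two points, in both environments. This gives
$$T'(u,v)\le T(u,v)+Cx.$$
Next let $p=\pi_{-m}$ and $q=\pi_m$, so that $|w(p)|,|w(q)|\le L^{1/60}m^{2/3}$. Since $|\varphi''|\le C\nu^{-3/2}$ near $\theta$,
$$\ell(\pi[-m,m])\le T(p,q)\le g(q-p)+Cx\le g(-p)+g(q)+Cx.$$
By Lemma \ref{l:glue}(iii), some path from $p$ to $q$ turns at $\0$ and has new weight at least $g(-p)+g(q)-Cx$. Substitute it for $\pi[-m,m]$. The resulting path from $u$ to $v$ has new defect at most $D(\pi[-n,n])+Cx\le C_1x$, as required.

\smallskip
Summing over $\theta$ and over the possible sets of regular indices,
$$\P(\cA_J)\le C(\nu)2^{J/3}\big(2^{-J}+2^{J/k}\,2^{-2J/5}\big).$$
This tends to $0$ when $k>15$.
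\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{l:direction}]
Let $n=2^j$, $\theta_j=\theta(\gamma_n)$ and $\nu_j=1-\theta_j^2$. Apply Proposition \ref{p:one} and its point reflection with $z\in\{0,1\}$, $\delta=n^{-2/5}$ and $x=n^{0.35}$. The probabilities are $O(n^{-1/10})$. By the Borel--Cantelli lemma and \eqref{e:zeta}, every $\gamma$ in question has $\nu_j\ge n^{-4/5}$ for all large $j$.

We now use a version of Newman's straightness argument \cite{New}. By Theorem \ref{t:LR}, almost surely for large $n$ we have $|T(p,q)-g(q-p)|\le\sqrt n\log^2n$ for all $p\le q$ in $[-n,n]^2$. Applying \eqref{e:curv} to $\0,\gamma_{n/2},\gamma_n$ gives
$$\Big(\frac{\theta_{j-1}-\theta_j}{\nu_j}\Big)^2\le\frac{C\log^2n}{\sqrt{n\nu_j}}\le Cn^{-1/10}\log^2n.$$
So both $|\theta_{j-1}-\theta_j|$ and $|\nu_{j-1}/\nu_j-1|$ are summable, and $\theta_j$ converges to a point of $(-1,1)$. The same holds backwards. Applying \eqref{e:curv} to $\gamma_{-n},\0,\gamma_n$ shows that the two limits agree.
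\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tail}]
Cut both boundary lines into the segments $\{ih^{2/3}\le w<(i+1)h^{2/3}\}$, and consider the pair with indices $i,i'$. If $h\ge h_0(\nu)$ and some chord between the two segments has direction within $\nu/16$ of $\theta$, then case (ii) of Lemma \ref{l:box} applies. Otherwise either $h<h_0(\nu)$, or the last term of \eqref{e:rough} is at least $c\nu^{2/3}h^{2/3}$. In both situations the first and last terms together are at least $h^{1/3+1/4}$, so case (i) applies. Hence \eqref{e:rough} fails on this pair, with $X=r$, with probability at most
\begin{equation}\label{e:pair}
C\exp\big(-cr^{1/3}-c(|i|+|i'|)^{1/90}\big).
\end{equation}
Now sum over $i$ and $i'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:glue}]
Consider any chain $p=p_0\le\dots\le p_l=q$ with one point on each of the lines $\LL_0,\LL_{\pm2^i}$ between $p$ and $q$. Let $h_i=t(p_i-p_{i-1})$, $H=\sum h_i$, and
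$$\Lambda=\nu^{1/6}\Big(g(q-p)-\sum_ig(p_i-p_{i-1})\Big)\ge0.$$
We claim that
\begin{equation}\label{e:chain}
\sum_i\Err(p_{i-1},p_i)\le C\cR+\Lambda/2.
\end{equation}
Sum \eqref{e:rough} over the slabs. The terms involving $h_0(\nu)$ and $X$ contribute at most $Cn^{1/3}Y_j$ for large $n$.

For the quadratic terms, write $w(p_i-p_{i-1})=w(q-p)h_i/H+\eta_i$. They total at most $C\cR+2\sum h_i^{-4/3}\eta_i^2$. Since $\varphi''\le-1$, we have $\Lambda\ge\frac12\nu^{3/2}\sum\eta_i^2/h_i$. Also $|\eta_i|\le C(\nu)h_i$. Separating the boundedly many slabs with $h_i\le C(\nu)$ gives $2\sum h_i^{-4/3}\eta_i^2\le\Lambda/4+C(\nu)$.

Let $e$ be the largest $w$-distance from a $p_i$ to the chord. The terms with exponent $1/30$ total at most $C\cR+Cn^{1/3}(e/n^{2/3})^{1/30}$. If $1-\theta'^2\le2\nu$, then \eqref{e:curv} and superadditivity of $g$ give $\Lambda\ge ce^2/n$, so the last expression is at most $C\cR+\Lambda/4$. Otherwise $|\theta'-\theta|\ge\nu/2$ and $\cR\ge c(\nu)n^{2/3}$, and the bound $e\le C(\nu)n$ is enough. This proves \eqref{e:chain}.

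Taking the chain on the geodesic gives
\begin{equation}\label{e:upper}
\nu^{1/6}(T(p,q)-g(q-p))\le C\cR-\Lambda/2.
\end{equation}
For the lower bound, take the chain obtained by rounding down the first coordinates of the points on the chord. If $|\theta'-\theta|\le\nu/16$, then $\Lambda\le C(\nu)\log n$. Otherwise $\cR\ge c(\nu)n^{2/3}$, while $\Lambda\le C\sum\sqrt{h_i}\le C\sqrt n$. In both cases $\Lambda\le\cR$, and \eqref{e:chain} gives the lower bound in (i).

Comparing this lower bound with \eqref{e:upper} shows that the chain on the geodesic has $\Lambda\le C\cR$. This gives (ii). In (iii), all points of the rounded chain beyond distance $C(\nu)$ from $\0$ are off the axes. We can therefore reroute the part near $\0$ through the prescribed edge. As the weights are nonnegative, the lower bound changes by at most $C(\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:locate}]
This is one step of the dyadic argument for local transversal fluctuations in \cite{BSS}. Consider the two endpoints of $\pi$ and its vertex at the middle time. Let $n^{2/3}S$ be the sum of their three values of $|w|$, and let $n^{2/3}e$ be the $w$-distance from the middle vertex to the chord. By \eqref{e:curv}, Lemma \ref{l:glue}(i) and the bound on the defect,
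$$e^2\le C(Y_j+S^{1/30}+n^{-1/3}S^2).$$
Hence $e\le S/100+CY_j$. In the first case $S=2^{-2/3}s^+_{j-1}+s^+_j$ and $2^{-2/3}s_{j-1}^+\le s_j^+/2+e$, which gives the claim. The second case is the same. In the third, $S=s_j^-+s_j^+$ and $s_j^-\le s_j^++2e$.
\end{proof}

\section{Constructing a path with defect $O(n^{1/3})$}\label{s:slow}

From now on $\nu=1$, so that $w=y-\theta t$. The path will follow the direction supplied by the next lemma.

\begin{lemma}\label{l:slow}
Almost surely there is $\theta\in[-\frac12,\frac12]$ with $\sup_jX_j(\theta)<\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:slow}]
For this $\theta$ the $Y_j$ are bounded. Take the geodesic from $\0$ to the point of $\LL_{2^J}$ with the smallest $|w|$. By Lemma \ref{l:locate}, its values $s_j^+$ are bounded uniformly in $j\le J$. A subsequential limit as $J\to\infty$ is a geodesic ray with bounded $s_j^+$. Construct a backward ray in the same way, and let $\gamma$ be the union of the two rays. It is non-trivial since $|\theta|\le1/2$. For $n=2^j$,
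$$D_\gamma(n)=T(\gamma_{-n},\gamma_n)-T(\gamma_{-n},\0)-T(\0,\gamma_n)=O(n^{1/3})$$
by Lemma \ref{l:glue}(i) and Taylor's formula for $g$. Monotonicity extends this to all $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:slow}]
Divide $[-\frac12,\frac12]$ into $2^l$ equal closed intervals, which form generation $l$. Call such an interval \emph{bad} if its centre $\theta$ has $X_j(\theta)>M$ for some $j\in\{3l,3l+1,3l+2\}$. Choose $M$ so that this has probability at most $1/10$. Different generations are independent.

Moving $\theta$ within the interval changes $w$ by $O(h^{2/3})$ on the slabs concerned. Since $|w(q-p)|\le2h$, it changes the right side of \eqref{e:rough} by $O(h^{1/3})$, and so changes $X_j$ by $O(1)$. It therefore suffices to find a nested sequence of intervals of which only finitely many are bad.

Take two intervals of generation $l$ whose centres are $d2^{-l}$ apart, with $d$ large, and put $\rho=d/100$. For each of them, modify the definition of roughness by using only endpoints with $|w|\le\rho h^{2/3}$ and only paths inside $\{|w|\le2\rho h^{2/3}\}$. The two modified events depend on disjoint sets of weights. Each differs from the original with probability at most $C\exp(-cd^{1/90})$. Indeed, \eqref{e:pair} handles the omitted endpoints. The geodesics between the remaining endpoints lie between the two geodesics with endpoints nearest to $w=\pm\frac32\rho h^{2/3}$, and Theorem \ref{t:TF} applies to those two. So the covariances of the bad events are summable in $d$, uniformly in $l$.

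Fix $l_0$. Let $N_l$ count the intervals of generation $l$ that are not bad and have no bad ancestor in generations $l_0,\dots,l-1$, with $N_{l_0-1}=2^{l_0-1}$. Given the earlier generations, $N_l$ has mean at least $1.8N_{l-1}$ and variance at most $CN_{l-1}$. By Chebyshev's inequality, $N_l\ge1.5N_{l-1}$ except with conditional probability $C/N_{l-1}$. Thus all $N_l$ are positive with probability at least $1-C2^{-l_0}$, and then K\"onig's lemma gives the nested sequence. Let $l_0\to\infty$.
\end{proof}

\section{Near-geodesics turn at the origin at infinitely many scales}\label{s:exist}

The remaining statements follow from a second moment argument over directions and scales. For $n=2^j$, fix a set $V_n\subset\LL_{2n}$ of cardinality of order $n^{1/3}$, whose directions lie in $[-\frac12,0]$ and are at least $n^{-1/3}$ apart. For $v\in V_n$ put $w_v=y-\theta(v)t$. For $U\in\Z^2$ let $\Gamma^{v,U}$ be the geodesic from $U-v$ to $U+v$.

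We need a crude modulus of continuity; compare \cite{HS} for the sharp result in the Poissonian model.

\begin{lemma}\label{l:modulus}
There is $M_1\ge1$ such that with probability at least $0.9$ the geodesic $\Gamma=\Gamma^{v,U}$ satisfies
\begin{equation}\label{e:modulus}
|w_v(\Gamma_i-\Gamma_{i'})|\le M_1n^{1/15}|i-i'|^{3/5}\quad\text{for all }i,i'.
\end{equation}
\end{lemma}

Let $1\le W\le n^{1/3}$ be an integer. If \eqref{e:modulus} fails, set $\cN(v,U)=\emptyset$. Otherwise let $\cN(v,U)$ be the set of vertices $p$ such that
\begin{itemize}
\item $|t(p-U)|\le n$ and $|y(p)-y(\Gamma_{t(p)})|\le2W$;
\item some path from $U-v$ to $U+v$ turns at $p$ and has defect at most $M_2\sqrt W$.
\end{itemize}

\begin{lemma}\label{l:size}
For a suitable constant $M_2$ and all large $n$, we have $cnW\le\E|\cN(v,\0)|\le CnW$.
\end{lemma}

Both lemmas are proved at the end of the section. The set $\cN(v,\0)$ lies in the symmetric box $\cB_v=\{|t|\le n,\ |w_v|\le5M_1n^{2/3}\}$. Choose $U_v$ uniformly in $\cB_v$, independently for all $v$ and $n$ and independently of the weights. Put
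$$\cA_v=\{\0\in\cN(v,U_v)\},\qquad N_n=\sum_{v\in V_n}\mathbf 1_{\cA_v},\qquad P_n=Wn^{-1/3}.$$
By translation invariance, $\P(\cA_v)=\E|\cN(v,\0)|/|\cB_v|$, which is of order $\rho:=Wn^{-2/3}$. Thus $\E N_n$ is of order $P_n$.

\begin{lemma}\label{l:second}
Let $n\le n'$ be large powers of two, with parameters $W\le W'$. Then
$$\E[N_nN_{n'}]\le CP_nP_{n'}+C(P_n+P_{n'})(n/n')^{1/9}.$$
\end{lemma}

\begin{proof}
Let $v\in V_n$, $v'\in V_{n'}$ and $\alpha=|\theta(v)-\theta(v')|>0$. By translation invariance,
\begin{equation}\label{e:average}
\P(\cA_v\cap\cA_{v'})\le\frac1{|\cB_v||\cB_{v'}|}\sum_{U\in\Z^2}\E|\cN(v,\0)\cap\cN(v',U)|.
\end{equation}
Put $\beta=W'+n'^{1/6}\alpha^{-3/2}$. If two points of the intersection are a time $s$ apart, then \eqref{e:modulus} for the two geodesics gives $\alpha s\le C(W'+n'^{1/15}s^{3/5})$, so $s\le C\beta/\alpha$. The intersection therefore has at most $CW\min(n,\beta/\alpha)$ points.

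If the intersection is nonempty, then $\Gamma^{v',U}$ crosses $\LL_0$ at a point with
$$|y|\le C(\alpha n+W'+n'^{1/15}n^{3/5})\le C(\alpha n+\beta).$$
Here we used $n'^{1/15}n^{3/5}=(\alpha n)^{3/5}(n'^{1/6}\alpha^{-3/2})^{2/5}$. For each vertex $q$ we have $\sum_U\P(q\in\Gamma^{v',U})=4n'+1$. So the sum in \eqref{e:average} is at most
$$CW\min(n,\beta/\alpha)\cdot n'(\alpha n+\beta)\le CWnn'\beta.$$
Together with $\P(\cA_{v'})\le C\rho'$, where $\rho'=W'n'^{-2/3}$, this gives
$$\P(\cA_v\cap\cA_{v'})\le C\rho\rho'+C\min\{\rho',\rho(\alpha n'^{1/3})^{-3/2}\}.$$
The bound also holds for $\alpha=0$, including the case $v=v'$. By the spacing of $V_{n'}$, the sum of the minimum over $v'$ is at most $C(\rho'+\rho^{2/3}\rho'^{1/3})$. Summing this over $v$ gives at most $CP_{n'}(n/n')^{1/3}+CP_n^{2/3}P_{n'}^{1/3}(n/n')^{1/9}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:finite}]
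Since $D_n^*$ is nondecreasing, we may assume that $n$ is a large power of two. By Lemma \ref{l:second},
$$\P(D_n^*\le M_2\sqrt W)\ge\P(N_n>0)\ge\frac{(\E N_n)^2}{\E N_n^2}\ge cWn^{-1/3}.$$
This proves the bound for $x\ge M_2$. For smaller $x$ take $W=1$, and fix the one of the two possible corners at $\0$ that carries at least half of this probability. Adding $M_2$ to the three weights of that corner forces $D_n^*=0$. This map multiplies probabilities by $e^{-3M_2}$, so $\P(D_n^*=0)\ge cn^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}(ii)]
The numbers $a_j=\min(f(2^j)^2,2^{j/3})$ increase to infinity, and $\sum a_j2^{-j/3}=\infty$. Choose $\varepsilon_j\downarrow0$ with $\sum\varepsilon_ja_j2^{-j/3}=\infty$. At the scale $n=2^j$, for large $j$, use
$$W_j=\max_{i\le j}\lceil\varepsilon_ia_i\rceil.$$
This sequence is nondecreasing and is $o(a_j)$, and $\sum_jP_{2^j}=\infty$. By Lemma \ref{l:second} and the Paley--Zygmund inequality, $\sum_jN_{2^j}=\infty$ with positive probability. On that event, for infinitely many $j$ there are $u_j\le\0\le v_j$ in the double cone $|y|\le\frac34|t|$, with $|t(u_j)|,t(v_j)\ge2^j$ and
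\begin{equation}\label{e:io}
T(u_j,v_j)-T(u_j,\0)-T(\0,v_j)\le M_2\sqrt{W_j}=o(f(2^j)).
\end{equation}

By path crossing, $T(p,v)-T(p+e_i,v)$ is monotone as $v$ moves along an antidiagonal. By Theorem \ref{t:bus}, reflected, it converges along the two edges of the cone. Hence, almost surely, for every $p$ the difference $T(\0,v)-T(p,v)$ stays bounded as $v\to\infty$ in the cone. The same holds backwards.

Let $\pi$ be any finite path turning at $\0$. For large $j$ as in \eqref{e:io}, extend it by geodesics to $u_j$ and $v_j$. The extension has defect at most $M_2\sqrt{W_j}+O(1)$, where the $O(1)$ depends on $\pi$ and the weights but not on $j$. Repeat this, choosing $j$ at the $l$th stage so large that the defect is at most $f(2^j)/l$. The union of these nested paths is a non-trivial $\gamma$ with $\liminf D_\gamma(n)/f(n)=0$.

The existence of such a path is invariant under the shift by $(1,-1)$, so it has probability one.
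\end{proof}

\subsection{Proofs of Lemmas \ref{l:modulus} and \ref{l:size}}

\begin{proof}[Proof of Lemma \ref{l:modulus}]
Take $U=\0$, $\theta=\theta(v)$ and $H=4n$. At level $l$, divide $[-2n,2n]$ into slabs of height $h=2^{-l}H$. By Theorem \ref{t:TF} and Lemma \ref{l:tail}, with probability at least $0.9$ we have $|w|\le CH^{2/3}$ on $\Gamma$, and every slab of every level $l$ has roughness at most $C(l+1)^4$.

Let $\Delta_l$ be the largest modulus of a $w$-increment of $\Gamma$ across a slab of level $l$. Apply \eqref{e:curv} and \eqref{e:rough} to such a slab and its two halves. The deviation $e$ of the middle point from the chord satisfies
$$e^2/h\le Ch^{1/3}2^{l/45}+Ch^{-4/3}(\Delta_l+\Delta_{l+1})^2.$$
The increment across either half is at most $\Delta_l/2+|e|$. For large $h$ this gives
$$\Delta_{l+1}\le0.6\Delta_l+CH^{2/3}2^{-(2/3-1/90)l},$$
and for bounded $h$ the same inequality is trivial. Since $0.6<2^{-3/5}$ and $\frac23-\frac1{90}>\frac35$, we get $\Delta_l\le CH^{2/3}2^{-3l/5}$. Decomposing a time interval into dyadic slabs proves \eqref{e:modulus}.
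\end{proof}

\begin{proof}[Proof of Lemma \ref{l:size}]
The upper bound is deterministic. For the lower bound we show that each column $\{p_1=m+1\}$ with $|m|\le n/10$ contains $W$ points of $\cN(v,\0)$ with probability at least $1/2$.

Translate so that $m=0$ and the chord passes within distance $1$ of $\0$. Let $F$ be the profile of Section \ref{s:rare} for the two endpoints, and let $k^*$ be its maximizer. On the event \eqref{e:modulus} we have $|k^*|\le C_2n^{2/3}$ for a constant $C_2$.

Put $\lambda=rn^{-1/3}$, $a=\zeta(v)-\lambda$ and $b=\zeta(v)+\lambda$. If $r$ is a large constant, Lemma \ref{l:compare} shows that with probability at least $0.9$, \eqref{e:sandwich} holds for all $|k|\le C_2n^{2/3}$. Then $\cH_{k^*}$ occurs with $x=0$. By Lemma \ref{l:walk}(i) and Markov's inequality,
$$\sum_{|k|\le C_2n^{2/3}}\P\big(\cH_k,\ \Xi_k(W)>M\sqrt W\big)\le Cr^2/M\le0.1$$
for a large constant $M$. So with probability at least $0.7$, all of these properties hold and $\Xi_{k^*}(W)\le M\sqrt W$.

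For $k^*\le k<k^*+W$, the best path through $(0,k)$, $(1,k)$ and $(1,k+1)$ then has defect at most
$$\sum_{k^*<i\le k+1}\tilde B^b_i-\sum_{k^*<i\le k}B^a_i\le2M\sqrt W+C\lambda W+C\le M_2\sqrt W.$$
This path turns at $(1,k)$. The geodesic passes through $(1,k^*)$, so $(1,k)$ is within $y$-distance $2W$ of it. Since $v_1/t(v)\ge1/4$, its time differs from that of the midpoint of the chord by at most $0.4n+O(n^{2/3})$. Hence all $W$ of these points belong to $\cN$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ale} K.~S. Alexander. Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension. \emph{Electron. J. Probab.} 28, 2023.
\bibitem{BBDH} M.~Bal\'azs, S.~Bhattacharjee, K.~Das and D.~Harper. Road layout in the KPZ class. \emph{J. Stat. Phys.}, 2025.
\bibitem{BBS20} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Non-existence of bi-infinite geodesics in the exponential corner growth model. \emph{Forum Math. Sigma} 8, 2020.
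\bibitem{BBS21} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Local stationarity in exponential last-passage percolation. \emph{Probab. Theory Related Fields} 180, 2021.
\bibitem{BGZ} R.~Basu, S.~Ganguly and L.~Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. \emph{Comm. Math. Phys.} 383, 2021.
\bibitem{BHS} R.~Basu, C.~Hoffman and A.~Sly. Nonexistence of bigeodesics in integrable models of last passage percolation. arXiv:1811.04908.
\bibitem{BSS} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60, 2019.
\bibitem{Bha23} M.~Bhatia. Duality in the directed landscape and its applications to fractal geometry. arXiv:2301.07704.
\bibitem{Bha25} M.~Bhatia. Near-existence of bigeodesics in dynamical exponential last passage percolation. arXiv:2504.12293.
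\bibitem{Bha26} M.~Bhatia. Geodesic traces in dynamical Brownian last passage percolation. arXiv:2609.35103.
\bibitem{BS} O.~Busani and T.~Sepp\"al\"ainen. Non-existence of bi-infinite polymer Gibbs measures. arXiv:2010.11279.
\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. \emph{Probab. Math. Phys.} 4, 2023.
\bibitem{FS} W.-T.~Fan and T.~Sepp\"al\"ainen. Joint distribution of Busemann functions in the exactly solvable corner growth model. \emph{Probab. Math. Phys.} 1, 2020.
\bibitem{GH} S.~Ganguly and A.~Hammond. The geometry of near ground states in Gaussian polymer models. \emph{Electron. J. Probab.} 28, 2023.
\bibitem{GJR} S.~Groathouse, C.~Janjigian and F.~Rassoul-Agha. Non-existence of non-trivial bi-infinite geodesics in geometric last passage percolation. arXiv:2112.00161.
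\bibitem{HS} A.~Hammond and S.~Sarkar. Modulus of continuity for polymer fluctuations and weight profiles in Poissonian last passage percolation. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{Kah} J.-P. Kahane. \emph{Some Random Series of Functions}, 2nd edition. Cambridge University Press, 1985.
\bibitem{LR} M.~Ledoux and B.~Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{New} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the ICM (Z\"urich, 1994)}. Birkh\"auser, 1995.
\bibitem{OAI} OpenAI. No bigeodesics in planar first-passage percolation. Preprint, github.com/openai/math, 2026.
\end{thebibliography}
\end{document}
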